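\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\En}{\mathfrak E}
\newcommand{\Nn}{\mathfrak N}
\newcommand{\bb}{\mathfrak b}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{\mathsf T}
\newcommand{\nc}{\mathrm{nc}}
\DeclareMathOperator{\dv}{div}
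\DeclareMathOperator{\rot}{curl}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\let\Re\relax\DeclareMathOperator{\Re}{Re}

\title[Plasma-vacuum interface with displacement current]{Stability criterion and well-posedness for the plasma-vacuum interface with displacement current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the free boundary problem that couples ideal compressible magnetohydrodynamics (MHD) with the full Maxwell system in vacuum. For planar interfaces in three dimensions we find a necessary and sufficient condition for weak stability, valid for all subluminal basic states, and prove energy estimates in the whole stable region.

We then prove local existence and uniqueness of smooth solutions of the nonlinear three-dimensional problem, under an explicit energy condition which is sharp in the nonrelativistic limit. The proof also covers relativistic plasmas.

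In two dimensions we improve the estimate of Catania, D'Abbicco and Secchi. We obtain the optimal loss of derivatives and show that exactly one of their non-resonance conditions is needed.
\end{abstract}

\maketitle

\section{Introduction}

A magnetically confined plasma, like the matter of a magnetized star, is separated from the surrounding vacuum by a free surface. The classical model \cite{BFKK} neglects the displacement current in the vacuum. It is locally well posed when the magnetic fields on the two sides are not parallel \cite{ST}. If the full Maxwell system is kept, a strong electric field can make the problem ill posed. This was shown in \cite{T12} for relativistic plasmas and in \cite{MT} for nonrelativistic ones. For sufficiently weak electric fields, the linearized three-dimensional problem is estimated in \cite{CDS14,MT,T12}.

Catania, D'Abbicco and Secchi \cite{CDS16} proved that rectilinear interfaces in two dimensions are weakly stable, with an estimate that loses one derivative. They assume that the inverse light speed $\eps$ is small and exclude several resonances. They leave open the description of the stability region in three dimensions.

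That region was later found for \emph{incompressible} plasmas and small $\eps$ by Trakhinin \cite{T20}, and a constant coefficient estimate was obtained in \cite{MSTT}. The two-dimensional linearized problem with variable coefficients is solved in \cite{T24}. Recently Secchi, Trakhinin and Wang \cite{STW} treated the relativistic problem. They prove nonlinear existence in two dimensions and a priori estimates for the linearized problem in three dimensions, under a sufficient condition. They state three-dimensional existence as an open problem.

In this paper we determine the three-dimensional stability region for compressible plasmas, with no smallness assumption on $\eps$ (Theorem~\ref{T1}). We solve the nonlinear three-dimensional problem under an energy condition, for both nonrelativistic and relativistic plasmas (Theorem~\ref{T2}). We also give the optimal form of the estimate of \cite{CDS16} (Theorem~\ref{T3}).

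We work in Lagrangian coordinates, where the constraints do not involve the unknown geometry. The linearized problem has a natural energy, in the spirit of \cite{BFKK,FR}. Its vacuum density corresponds to the secondary symmetrization of \cite{T12}, and its indefinite boundary term appears in \cite{CDS14,MT,MSTT,STW}. The new point is an exact lower bound for this energy in terms of the front. This bound turns the zeros of the Lopatinski\u{\i} determinant into fixed points of a self-map of the half-plane, so that no root has to be computed. It also gives a G\aa rding inequality for variable coefficients.

The paper is organized as follows. Section~\ref{form} contains the formulation and its linearization, and Section~\ref{main} the results. The energy is introduced in Section~\ref{red} and the normal modes in Section~\ref{modes}. Theorems~\ref{T1} and~\ref{T3} are proved in Sections~\ref{lop} and~\ref{twoD}. Section~\ref{est} treats variable coefficients and Section~\ref{NM} the nonlinear problem.

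\section{Formulation of the problem}\label{form}

The interface $\Gamma(t)$ is a graph over $x'=(x_2,x_3)$. The plasma lies above it, and the unit normal $n$ points into the plasma. We take $x'\in\mathbb T^2$ for the nonlinear problem and $x'\in\R^2$ for planar states. In the plasma,
\begin{equation}\label{mhd}
\begin{gathered}
\rho_t+\dv(\rho v)=0,\qquad \rho(v_t+v\cdot\nabla v)-H\cdot\nabla H+\nabla q=0,\\
H_t=\rot(v\times H),\qquad \dv H=0,\qquad S_t+v\cdot\nabla S=0.
\end{gathered}
\end{equation}
Here $q=p+|H|^2/2$ and $p=\rho^2e_\rho$, where $e(\rho,S)$ is the smooth internal energy. The hyperbolicity region is $\rho>0$, $c^2:=p_\rho>0$. In the vacuum,
\begin{equation}\label{max}
\eps\Hc_t+\rot\Ec=0,\qquad \eps\Ec_t-\rot\Hc=0,\qquad \dv\Hc=\dv\Ec=0 .
\end{equation}
The interface moves with normal speed $v_n=v\cdot n$, and on it
\begin{equation}\label{bc}
2q=|\Hc|^2-|\Ec|^2,\qquad H\cdot n=\Hc\cdot n=0,\qquad n\times\Ec=\eps v_n\Hc .
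\end{equation}

For a \emph{relativistic} plasma put $\Upsilon=(1-\eps^2|v|^2)^{-1/2}$, $\mathfrak f=1+\eps^2(e+p/\rho)$ and $G=\Upsilon^{-2}I+\eps^2v\otimes v$. The first line of \eqref{mhd} becomes (see \cite{STW})
\[
(\rho\Upsilon)_t+\dv(\rho\Upsilon v)=0,\qquad \mathfrak m_t+\dv(\mathfrak m\otimes v)-(H\cdot\nabla)(GH)+\nabla q=0,
\]
with $\mathfrak m=\rho\mathfrak f\Upsilon^2v+\eps^2H\times(v\times H)$ and $q=p+GH\cdot H/2$. The hyperbolicity region is then $\rho>0$, $\eps|v|<1$, $0<\eps^2p_\rho<\mathfrak f$. In the nonrelativistic case we put $G=I$ and $\mathfrak m=\rho v$.

\medskip
\textbf{Reduction to a fixed domain.} Let $\Gamma(0)=\{x_1=\psi_0(x')\}$, $\Omega^\pm=\{\pm y_1>0\}$, $\Gamma=\{y_1=0\}$ and $X_0(y)=(y_1+\psi_0(y'),y')$. On $\Omega^+$ let $X(t,y)$ be the flow of $v$ with $X(0)=X_0$. On $\Omega^-$ put $X=X_0+\chi(y_1)(X-X_0)|_\Gamma$, where $\chi\in C_0^\infty(\R;[0,1])$ and $\chi(0)=1$. Set $J=\det\nabla X$ and $M=J^{-1}\nabla X$.

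The transport equations say that $S$, $h=M^{-1}H$ and $\rho_0=J\rho$ (respectively $\rho_0=J\rho\Upsilon$) do not depend on $t$. Moreover $\dv h=0$ and $h^1|_\Gamma=0$. Write $\p_h=h\cdot\nabla_y$. Define the Lagrangian $\Lc(y,v,J,w)$, cf.\ \cite{New}, in the two cases by
\[
\rho_0\Bigl(\frac{|v|^2}2-e\Bigl(\frac{\rho_0}J,S\Bigr)\Bigr)-\frac{|w|^2}{2J},
\qquad
-\frac{\rho_0}{\Upsilon}\Bigl(\frac1{\eps^{2}}+e\Bigl(\frac{\rho_0}{J\Upsilon},S\Bigr)\Bigr)-\frac{Gw\cdot w}{2J}.
\]
At $v=X_t$ and $w=\p_hX=JH$ we have $\Lc_v=J\mathfrak m$, $\Lc_J=q$ and $\Lc_w=-GH$. Hence the plasma system reduces to
\begin{equation}\label{P1}
\Pc_1:=\p_t\Lc_v+J\nabla_xq+\p_h\Lc_w=0 .
\end{equation}
The matrix $\Lc_{vv}$ is positive definite. It equals $\rho_0I$ in the first case, and is at least $\rho_0\Upsilon\bigl(\mathfrak fI+\eps^2\Upsilon^2(\mathfrak f-\eps^2p_\rho)v\otimes v\bigr)$ in the second. The Hessian of $-\Lc$ in $(J,w)$ is the positive form
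\begin{equation}\label{hess}
J^{-1}\bigl(\rho p_\rho\,\delta J^2+G(\delta w-H\delta J)\cdot(\delta w-H\delta J)\bigr).
\end{equation}

In the vacuum let $F$ be the pull-back, by $(t,y)\mapsto(t,X)$, of the Faraday form
\[
\eps^{-1}\Ec_j\,dx_j\wedge dt+\Hc_1dx_2\wedge dx_3+\Hc_2dx_3\wedge dx_1+\Hc_3dx_1\wedge dx_2 .
\]
Greek indices run from $0$ to $3$, with $y_0=t$. They are raised with the pull-back of the metric $-\eps^{-2}dt^2+|dx|^2$. We write $\langle F,F'\rangle=\frac12F_{\alpha\beta}F'^{\alpha\beta}$, and $F_{\rm tan}$ for the pull-back of $F$ to $\R\times\Gamma$. Then \eqref{max}, \eqref{bc} become
\begin{gather}
dF=0,\qquad F_{\rm tan}=0,\label{constr}\\
\Jc^\beta:=\p_\alpha(JF^{\alpha\beta})=0,\qquad \Pc_3:=\bigl(q-\tfrac12\langle F,F\rangle\bigr)\big|_\Gamma=0.\label{P23}
\end{gather}
We put $\Pc_2=(\Jc^1,\Jc^2,\Jc^3)$. Since $\p_\beta\Jc^\beta=0$ and $\Jc^0$ vanishes initially, we have $\Jc^0=-\int_0^t\dv\Pc_2$.

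\medskip
\textbf{Linearization.} Let $(X,F)$ satisfy \eqref{constr} and $\eps|X_t|<1$ in $\Omega^-$; it need not solve \eqref{P1}, \eqref{P23}. Let $(\delta X,\delta F)$ be a variation preserving \eqref{constr}. Write $\delta X=M\zeta$ in $\Omega^+$ and $\delta X=(\nabla X)Y$ in $\Omega^-$. By Piola's identity $\delta J=\dv\zeta$ in $\Omega^+$. On $\Gamma$,
\[
\varphi:=\delta X\cdot(\p_2X\times\p_3X)=\zeta^1=JY^1 ,
\]
where $J$ is taken from the vacuum side. The good unknowns \cite{Al} are
\[
\pi=\delta q-\delta X\cdot\nabla_xq,\qquad \tilde F=\delta F-d(i_YF).
\]
By $O(\cdot)$ we denote linear expressions of order zero, whose coefficients are smooth functions of $y$ and of derivatives of $(X,F)$.

In the plasma, $\delta(\nabla_xq)=\nabla_x\pi+(\delta X\cdot\nabla_x)\nabla_xq$. Put
\[
m=M^\top\delta\Lc_v,\quad \sT=-M^\top\delta\Lc_w,\quad z=(z_0,z')=(\dv\zeta,\p_h\zeta),\quad U=(m,z).
\]
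The Hessian of $\Lc$ gives $m=\mathsf R\zeta_t+\mathsf Cz+O(\zeta)$ and $(-\pi,\sT)=\mathsf Wz-\mathsf C^\top\zeta_t+O(\zeta)$. Here $\mathsf R=M^\top\Lc_{vv}M$, $\mathsf C$ collects the mixed derivatives, and $\mathsf W$ comes from \eqref{hess}. Solving for $\zeta_t$, we get $(\zeta_t,-\pi,\sT)=\sA^+U+O(\zeta)$, where $\sA^+$ is the positive definite symmetric matrix with
\begin{equation}\label{Aplus}
\sA^+U\cdot U=\mathsf R^{-1}(m-\mathsf Cz)\cdot(m-\mathsf Cz)+\frac{\rho p_\rho}Jz_0^2+\sK(z'-hz_0)\cdot(z'-hz_0),
\end{equation}
and $\sK=J^{-1}M^\top GM$. Moreover $M^\top\delta\Pc_1=m_t+\nabla\pi-\p_h\sT+O(U,\zeta)$.

In the vacuum, the variation of the metric is its Lie derivative along $Y$, and $d(i_YF)=L_YF$. Invariance of \eqref{P23} under diffeomorphisms therefore gives
\begin{equation}\label{drop}
\delta\Jc^\beta=\p_\alpha(J\tilde F^{\alpha\beta})+(L_Y\Jc)^\beta,\qquad
\delta\Pc_3=\pi-\langle F,\tilde F\rangle+\beta\varphi+\delta X_{\rm tan}\cdot\nabla_x\Pc_3 .
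\end{equation}
The coefficient $\beta$ is the jump of the normal derivative of the total pressure, divided by $|\p_2X\times\p_3X|$. By \eqref{constr},
\[
d\tilde F=0,\qquad \tilde F_{\rm tan}=-d(\varphi k_{\rm tan}),\qquad\text{where } k=J^{-1}F_{1\alpha}\,dy_\alpha .
\]
Introduce
\[
\sE_j=\tilde F_{j0},\quad \sB=(\tilde F_{23},\tilde F_{31},\tilde F_{12}),\quad \sD^j=J\tilde F^{0j},\quad \sH=J(\tilde F^{23},\tilde F^{31},\tilde F^{12}),
\]
and $V=(\sD,\sB)$. Then $(\sE,\sH)=\sA^-V$, where $\sA^-$ is symmetric and
\[
\sA^-V\cdot V=J\bigl(\eps^{-2}|M\sD|^2+|M\sB|^2-2X_t\cdot(M\sD\times M\sB)\bigr).
\]
This form is positive definite because $\eps|X_t|<1$. On $\Gamma$ we have $\langle F,\tilde F\rangle=k\cdot\sG$, where $k\cdot\sG:=-k_0\sD^1+k_2\sH_3-k_3\sH_2$; that is, $\sG=(\sG^0,\sG^2,\sG^3)=(-\sD^1,\sH_3,-\sH_2)$.

We are led to the problem
\begin{align}
&m_t+\nabla\pi-\p_h\sT=f,\qquad (\zeta_t,-\pi,\sT)=\sA^+U+r^+&&\text{in }\Omega^+,\label{L1}\\
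&\sD_t=\rot\sH,\quad \sB_t=-\rot\sE,\qquad (\sE,\sH)=\sA^-V+r^-&&\text{in }\Omega^-,\label{L2}\\
&\zeta^1=\varphi,\qquad \sE_j=\p_t(k_j\varphi)-\p_j(k_0\varphi)\quad(j=2,3)&&\text{on }\Gamma,\label{L3}\\
&\pi-k\cdot\sG=g&&\text{on }\Gamma.\label{L4}
\end{align}
We write $W=(U,V)$ and $r=(r^+,r^-)$. For solutions vanishing in the past, and for modes growing exponentially in time, integration in $t$ gives
\begin{equation}\label{div}
\dv\sD=\dv\sB=0,\qquad \sB^1|_\Gamma=\p_3(k_2\varphi)-\p_2(k_3\varphi).
\end{equation}

The \emph{effective problem} is the linearization of $(\Pc_1,\Pc_2,\Pc_3)$, with right-hand side $\mathbf f=(f_1,f_2,f_3)$, in which the last term of each formula in \eqref{drop} is dropped. Replace $\sD$ by $\sD-\mathsf j$, where $\mathsf j=\int_0^tf_2$. The effective problem is then \eqref{L1}--\eqref{L4} with
\begin{equation}\label{eff}
f=M^\top f_1+O(U,\zeta),\quad r^+=O(\zeta),\quad r^-=\sA^-(\mathsf j,0),\quad g=f_3-\beta\varphi-k_0\mathsf j^1 .
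\end{equation}
For a \emph{planar state}, that is, constant fields satisfying \eqref{bc} with $n=e_1$, we use $X=y+tv$ on both sides. The \emph{planar problem} is \eqref{L1}--\eqref{L4} with the resulting constant coefficients and $f=r=0$.

\section{Main results}\label{main}

Consider values of the fields satisfying \eqref{bc} and $\eps|v|<1$. For a tangent vector $\eta$ and $\Im\lambda>0$ put
\begin{gather*}
L=(1-\eps^2v_n^2)^{-1/2},\qquad s=\lambda+v\cdot\eta,\qquad c_f^2=c^2+|H|^2/\rho,\\
\omega_+^2=|\eta|^2+\frac{\rho\lambda^4}{c^2(H\cdot\eta)^2-\rho c_f^2\lambda^2},\qquad \omega_-^2=|\eta|^2-\eps^2L^2s^2,\qquad\Re\omega_\pm>0,\\
Q(\lambda,\eta)=L^{-2}(\Hc\cdot\eta)^2-\Ec_n^2|\eta|^2+2\eps s\,\eta\cdot(\Ec\times\Hc)-\eps^2s^2|\Hc|^2 ,
\end{gather*}
where $\Ec_n=\Ec\cdot n$. We shall see that the Lopatinski\u{\i} determinant is
\begin{equation}\label{Delta}
\Delta(\lambda,\eta)=P+N,\qquad P=\frac{(H\cdot\eta)^2-\rho\lambda^2}{\omega_+},\qquad N=\frac{LQ}{\omega_-}.
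\end{equation}
It is extended to real $\lambda$ by continuity, where the limit exists. We use two conditions.
\begin{itemize}
\item[(E)] For all $\eta\ne0$,
\[
\Delta(0,\eta)=\frac{(H\cdot\eta)^2}{|\eta|}+\frac{L\,Q(0,\eta)}{\sqrt{|\eta|^2-\eps^2L^2(v\cdot\eta)^2}}>0 .
\]
\item[(S)] For each $\eta\neq0$, either $\Delta(0,\eta)\ge0$, or there is a real $\lambda_*$ at which $\omega_\pm^2$ are finite and positive, $\Delta(\lambda_*,\eta)=0$ and $\lambda_*\p_\lambda\Delta(\lambda_*,\eta)\ge0$.
\end{itemize}
For a relativistic plasma, (E) is replaced by
\begin{equation}\label{Erel}
(1-\eps^2|v|^2)(H\cdot\eta)^2+Q(0,\eta)>0\qquad\text{for all }\eta\ne0 .
\end{equation}

For $\gamma\ge1$, the norm of $H^j_\gamma$ is the $L^2$ norm of $\Lambda^j\,\widehat{e^{-\gamma t}u}$. The Fourier transform is taken in time and in the tangential variables, and $\Lambda=(\gamma^2+|\text{frequency}|^2)^{1/2}$. The space $L^2(H^j_\gamma)$ includes integration in the normal variable.

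\begin{Thm}\label{T1}
Consider a nonrelativistic planar state with $\eps|v|<1$ and $|\Hc|>|\Ec|$. (The last inequality says that $q>0$.)
\begin{enumerate}
\item[(a)] $\Delta$ has no zero with $\Im\lambda>0$ if and only if {\rm(S)} holds. Otherwise the planar problem has normal modes with arbitrarily large growth rates.
\item[(b)] If {\rm(S)} holds, smooth solutions of the planar problem satisfy, for $\gamma\geq1$,
\[
\gamma\|W\|_{L^2_\gamma}^2+\|\varphi\|^2_{H^1_\gamma}\le C\gamma^{-2j}\|g\|^2_{H^j_\gamma}
\]
with $j=3$. If {\rm(E)} holds, one can take $j=1$.
\item[(c)] Fix $\rho,c,v,H,\Hc,\Ec_n$ and let
\[
E_*^2=\tfrac12\Bigl(|H|^2+|\Hc|^2-\sqrt{(|H|^2+|\Hc|^2)^2-4|H\times\Hc|^2}\Bigr).
\]
For small $\eps$, condition {\rm(E)} holds if $\Ec_n^2<E_*^2$, and {\rm(S)} fails if $\Ec_n^2>E_*^2$.
\end{enumerate}
\end{Thm}

The threshold $E_*$ is the one found in \cite{T20} for incompressible plasmas.

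We call initial data \emph{admissible} if the following hold. The function $\psi_0$ is smooth. On each side the fields differ from constants by $H^\infty$ functions, and the plasma data stay in a compact part of the hyperbolicity region. The divergence constraints and \eqref{bc} hold. Finally, the Taylor series of $(X,F)$ at $t=0$, computed from the interior equations, satisfy $F_{\rm tan}=0$ and $\Pc_3=0$ to all orders.

\begin{Thm}\label{T2}
Let admissible data satisfy $\eps|v|<1$ and {\rm(E)} at every point of $\Gamma(0)$. Then there is $T>0$ such that \eqref{mhd}--\eqref{bc} has a unique solution on $[0,T]$ which is an $H^\infty$ perturbation of the constant states. The same holds for the relativistic problem, with \eqref{Erel} in place of {\rm(E)}.
\end{Thm}

We turn to the two-dimensional problem of \cite{CDS16}. Dots denote the basic state, $\dot\alpha=(\dot\rho\dot c^2)^{-1}$ and $D_t=\p_t+\dot v\p_2$. The vacuum is reflected into $x_1>0$. The unknown $\Vc=(q,v_1,v_2,H_1,H_2,\Hc_1,\Hc_2,\Ec)$ solves
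\begin{equation}\label{2d}
\begin{gathered}
\dot\alpha D_t(q-\dot HH_2)+\dv v=f_1,\qquad \dot\rho D_tv-\dot H\p_2H+\nabla q=(f_2,f_3),\\
D_tH-\dot H\p_2v-\dot\alpha\dot HD_t(q-\dot HH_2)e_2=(f_4,f_5),\\
\eps\p_t\Hc_1+\p_2\Ec=f_6,\quad \eps\p_t\Hc_2+\p_1\Ec=f_7,\quad \eps\p_t\Ec+\p_1\Hc_2+\p_2\Hc_1=f_8,\\
D_t\varphi-v_1=g_1,\quad q-\dot\Hc\Hc_2=g_2,\quad \Ec+\eps\dot\Hc\p_t\varphi=g_3\qquad\text{on }x_1=0 .
\end{gathered}
\end{equation}
Put $\Vc^\nc=(q,v_1,\Hc_2,\Ec)$. We call the state \emph{resonant} if
\[
\dot\rho\dot v^2>\dot H^2\quad\text{and}\quad
(\dot\rho\dot v^2-\dot H^2)\bigl(\dot\rho\dot v^2(1+\dot\alpha\dot H^2)-\dot H^2\bigr)=\dot\Hc^4(1-\dot\alpha\dot\rho\dot v^2).
\]

\begin{Thm}\label{T3}
Let $\dot\Hc\ne0$ and $\eps|\dot v|<1$. If the state is not resonant, then for $\gamma\ge1$ and $(\Vc,\varphi)\in H^2_\gamma\times H^2_\gamma$,
\begin{equation}\label{2dest}
\gamma\|\Vc\|^2_{L^2_\gamma}+\|\Vc^\nc|_{x_1=0}\|^2_{L^2_\gamma}+\|\varphi\|^2_{H^1_\gamma}\le\frac C{\gamma^2}\Bigl(\|f\|^2_{L^2(H^{1/2}_\gamma)}+\|g\|^2_{H^1_\gamma}\Bigr).
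\end{equation}
If $\dot H\ne0$, neither exponent on the right can be lowered. If the state is resonant, \eqref{2dest} fails even for $f=0$.
\end{Thm}

The estimate of \cite{CDS16} has $\gamma^{-3}\|f\|^2_{L^2(H^1_\gamma)}$ on the right, so it follows from \eqref{2dest}. Resonance is one of the cases excluded there. The other exclusions on $\dot v$ and $\dot H$, and the smallness of $\eps$, are not needed.

\begin{Rem}
For fixed $\eps$, condition (S) is strictly weaker than (E). Take $v=0$, with $H$ and $\Hc$ neither parallel nor orthogonal, and $\Ec_n^2$ slightly above $E_*^2$. Then $\Delta(0,\eta)$ is slightly negative near one direction. There $H\cdot\eta\neq0$ and $\p_\lambda\Delta(0,\eta)=2\eps\,\eta\cdot(\Ec\times\Hc)/|\eta|\ne0$, so the implicit function theorem provides $\lambda_*$.

We do not prove nonlinear well-posedness for states satisfying (S) but not (E). By Theorem~\ref{T1}(c), this gap shrinks to the threshold $\Ec_n^2=E_*^2$ as $\eps\to0$. The instability in Theorem~\ref{T1} is a linear statement, and we make no claim that \eqref{Erel} is necessary.
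\end{Rem}

\section{Some reductions}\label{red}

Define $\En=\En^++\En^-$, where
\[
\En^+=\frac12\int_{\Omega^+}\sA^+U\cdot U,\qquad \En^-=\frac12\int_{\Omega^-}\sA^-V\cdot V+\int_\Gamma k_0\varphi\,\sD^1 .
\]

\begin{Lem}\label{Lid}
Smooth decaying solutions of \eqref{L1}--\eqref{L3} satisfy
\begin{align*}
\frac d{dt}\Bigl(\En^++\int r^+\cdot U\Bigr)&=\int_\Gamma\pi\varphi_t+\int\bigl(f\cdot\zeta_t+\tfrac12\sA^+_tU\cdot U+r^+_t\cdot U\bigr),\\
\frac d{dt}\Bigl(\En^-+\int r^-\cdot V\Bigr)&=-\int_\Gamma(\varphi_tk+\varphi k_t)\cdot\sG+\int\bigl(\tfrac12\sA^-_tV\cdot V+r^-_t\cdot V\bigr).
\end{align*}
\end{Lem}

\begin{proof}
Since $\dv h=0$ and $h^1|_\Gamma=0$, integration by parts gives
\[
\int(\zeta_t,-\pi,\sT)\cdot U_t=\int f\cdot\zeta_t+\int_\Gamma\pi\varphi_t .
\]
This is the first identity. Next, $\int(\sE,\sH)\cdot V_t=-\int_\Gamma(\sE_2\sG^2+\sE_3\sG^3)$. By \eqref{L3} and the equation $\p_2\sG^2+\p_3\sG^3=\sD^1_t$,
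\[
\int_\Gamma(\sE_2\sG^2+\sE_3\sG^3)=\int_\Gamma\p_t(\varphi k)\cdot\sG+\frac d{dt}\int_\Gamma k_0\varphi\,\sD^1 .\qedhere
\]
\end{proof}

The last term of \eqref{Aplus} involves $z'-hz_0=\bb+\zeta\cdot\nabla h$, where $\bb=\rot(\zeta\times h)$. This field satisfies
\begin{equation}\label{divb}
\dv\bb=0,\qquad \bb^1|_\Gamma=\p_2(h^2\varphi)+\p_3(h^3\varphi).
\end{equation}

\begin{Lem}\label{Ldual}
Assume \eqref{div} and \eqref{divb}. Let $u_0\in H^1(\Omega^+)$ and $u_1,u_2\in H^1(\Omega^-)$, with $u_1|_\Gamma=-k_0\varphi$. Then
\begin{align*}
\frac12\int\sK\bb\cdot\bb&\ge-\int_\Gamma\bb^1u_0-\frac12\int\sK^{-1}\nabla u_0\cdot\nabla u_0,\\
\En^-&\ge\int_\Gamma\sB^1u_2-\frac12\int(\sA^-)^{-1}(\nabla u_1,\nabla u_2)\cdot(\nabla u_1,\nabla u_2).
\end{align*}
Equality holds if $\sK\bb=\nabla u_0$, respectively $\sA^-V=(\nabla u_1,\nabla u_2)$.
\end{Lem}

\begin{proof}
Use $\frac12Aa\cdot a\ge a\cdot b-\frac12A^{-1}b\cdot b$ and the divergence theorem. The term $\int\sD\cdot\nabla u_1=-\int_\Gamma k_0\varphi\sD^1$ cancels the boundary term of $\En^-$.
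\end{proof}

The right-hand sides depend on the solution only through $\varphi$.

\section{Normal modes analysis}\label{modes}

We fix a nonrelativistic planar state. We seek decaying solutions of \eqref{L1}--\eqref{L3} with $\varphi=e^{i\eta\cdot y'-i\lambda t}$ and $\gamma=\Im\lambda>0$. Lemmas~\ref{Lid} and~\ref{Ldual} apply to such modes in Hermitian form, per unit area. In particular the mode is unique, because $\varphi=0$ forces $\En^\pm=0$.

\medskip
\textbf{The plasma.} Put $w=H\cdot\eta$. The equations are
\[
(w^2-\rho\lambda^2)\zeta=-\nabla\pi-iwH\dv\zeta,\qquad \pi=-\rho c_f^2\dv\zeta+iwH\cdot\zeta .
\]
Eliminating $H\cdot\zeta$ gives $\dv\zeta=\lambda^2\pi/(c^2w^2-\rho c_f^2\lambda^2)$. Taking the divergence of the first equation gives $\p_1^2\pi=\omega_+^2\pi$. Its first component then yields $\pi|_\Gamma=P\varphi$.

Let $w\ne0$. The polynomial $\rho\xi^2+|\eta|^2(c^2w^2-\rho c_f^2\xi)$ is positive at $\xi_T=c^2w^2/(\rho c_f^2)$ and nonpositive at $w^2/\rho$. Hence its roots satisfy $0<\xi_T<\xi_s\le w^2/\rho\le\xi_f$, and
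\begin{equation}\label{Psq}
\omega_+^2=\frac{(\lambda^2-\xi_s)(\lambda^2-\xi_f)}{c_f^2(\xi_T-\lambda^2)} .
\end{equation}
The roots remain positive if $|\eta|^2$ is increased. Thus $\omega_+^2\notin(-\infty,0]$ for $\gamma>0$, and $\omega_+$ is well defined. If $w=0$, simply $\omega_+^2=|\eta|^2-\lambda^2/c_f^2$.

\medskip
\textbf{The vacuum.} Use an orthonormal Lorentz frame in which the interface is at rest, with normal coordinate $\nu=Ly_1$. Let $\kappa$ be the differential of the phase on the interface. In the coordinates $(t,x')$, the induced metric is $-(\eps L)^{-2}dt^2+|dx'|^2$, and
\[
\kappa=\eta\cdot dx'-s\,dt,\qquad k_{\rm tan}=\eps^{-1}\Ec_1dt+\Hc_3dx_2-\Hc_2dx_3 .
\]
Extend these covectors and $\varphi$ orthogonally to the interface, and write $k$ for $k_{\rm tan}$. Then $F=L^{-1}d\nu\wedge k$ and $\langle\kappa,\kappa\rangle=\omega_-^2$. The potential
\[
a=\bigl(-k+i\omega_-^{-1}\langle\kappa,k\rangle\,d\nu\bigr)e^{\omega_-\nu}\varphi
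\]
satisfies the wave equation and the Lorenz gauge condition. So $\tilde F=da$ solves \eqref{L2}, \eqref{L3}. At fixed $t$ it decays at the rate $L(\Re\omega_--\eps^2Lv_n\gamma)$, which is positive because $\Re\omega_-\ge\eps L\gamma$. On $\Gamma$,
\[
\langle F,\tilde F\rangle=-\frac{\langle k,k\rangle\omega_-^2-\langle k,\kappa\rangle^2}{L\,\omega_-}\,\varphi=-N\varphi .
\]
The last equality is obtained by expanding, and it also shows that
\begin{equation}\label{Qsq}
Q=(|\Hc|^2-|\Ec|^2)\,\omega_-^2-L^{-2}\langle k,\kappa\rangle^2 .
\end{equation}
Thus \eqref{L4} reads $\Delta\varphi=g$.

For $\eta\ne0$, both $P$ and $N$ are holomorphic near $\lambda=0$; for $N$ this uses $\eps|v|<1$. As $\lambda\to0$, the vacuum mode converges to a decaying \emph{static mode}, for which $\rot\sE=\rot\sH=0$. In the next lemma $\eta\neq0$ is fixed.

\begin{Lem}\label{LHer}
The static mode has energy $\En^-=N(0)/2$. For $\Im\lambda>0$, the functions $K_+=(P(0)-P)/\lambda$ and $K_-=(N(0)-N)/\lambda$ satisfy $\Im K_+>0$ and $\Im K_-\ge0$.
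\end{Lem}

\begin{proof}
For the mode with $|\varphi|=1$ at $t=0$, Lemma~\ref{Lid} gives
\[
2\gamma\En^+=-\Im(P\bar\lambda),\qquad 2\gamma\En^-=-\Im(N\bar\lambda).
\]
Taking $\lambda=i\gamma\to0$ proves the first claim. For the static mode $(\sE,\sH)=(\nabla u_1,\nabla u_2)$, with $u_1|_\Gamma=-k_0\varphi$ by \eqref{L3}. With these potentials, Lemma~\ref{Ldual} is an equality for the static mode. Hence $2\En^-\ge N(0)$ for every mode.

Similarly, the choice $u_0=-iw|\eta|^{-1}e^{-|\eta|y_1}\varphi$ gives $\int|\bb|^2\ge w^2/|\eta|=P(0)$. The kinetic energy is positive, so $2\En^+>P(0)$. Finally,
\[
\Im K_+=\gamma|\lambda|^{-2}\bigl(2\En^+-P(0)\bigr),\qquad \Im K_-=\gamma|\lambda|^{-2}\bigl(2\En^--N(0)\bigr).\qedhere
\]
\end{proof}

\section{The Lopatinski\u{\i} determinant}\label{lop}

In this section we prove Theorem~\ref{T1}. For $\eta=0$ we have $\Delta=-i\lambda(\rho c_f+\eps|\Hc|^2)$, so we assume $\eta\ne0$. We put $\Lambda=|\lambda|+|\eta|$ and $K=K_++K_-$.

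The function $K$ has positive imaginary part and is bounded at infinity. Therefore
\[
K(\lambda)=\text{const}+\int_\R\Bigl(\frac1{t-\lambda}-\frac t{1+t^2}\Bigr)d\mathsf m(t)
\]
with a real constant and a measure $\mathsf m\ge0$. Since $K_+(t)\to i\rho c_f$ as $|t|/|\eta|\to\infty$, we have $d\mathsf m\ge c_0\,dt$ for $|t|\ge C_0|\eta|$. The constants $c_0,C_0>0$ do not depend on $\eta$. Put
\[
\Psi(\lambda)=-\Delta(\lambda)/\lambda=K(\lambda)-\Delta(0)/\lambda .
\]
It has the same representation, with the signed measure $\tilde{\mathsf m}=\mathsf m+\Delta(0)\delta_0$.

\medskip
\textbf{Sufficiency of (S).} If $\Delta(0)\ge0$, then
\[
|\Delta|\ge|\lambda|\Im\Psi\gtrsim\gamma\Bigl(\frac{\Delta(0)}{|\lambda|}+\frac{|\lambda|}\Lambda\Bigr).
\]
Hence $|\Delta|\gtrsim\gamma^2/\Lambda$. Under (E) we have $\Delta(0)\gtrsim|\eta|$, and so $|\Delta|\gtrsim\gamma$.

Let $\Delta(0)<0$, and let $\lambda_*$ be as in (S). Then $\tilde{\mathsf m}$ vanishes near $\lambda_*$, $\Psi(\lambda_*)=0$ and
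\[
\Psi'(\lambda_*)=\int\frac{d\tilde{\mathsf m}}{(t-\lambda_*)^2}=-\frac{\Delta'(\lambda_*)}{\lambda_*}\le0 .
\]
Also $|\lambda_*|\lesssim|\eta|$, because $\omega_-^2>0$ there. Consider
\[
R(\lambda)=\frac{\lambda^2\Psi(\lambda)}{(\lambda-\lambda_*)^2}=\int\frac{\lambda^2\,d\tilde{\mathsf m}(t)}{(\lambda-\lambda_*)(t-\lambda)(t-\lambda_*)} .
\]
Partial fractions in $\lambda$ give
\[
\Im R=\gamma\int\frac{t^2\,d\tilde{\mathsf m}}{(t-\lambda_*)^2|t-\lambda|^2}-\frac{\gamma\lambda_*^2\Psi'(\lambda_*)}{|\lambda-\lambda_*|^2}\gtrsim\frac\gamma\Lambda ,
\]
since the factor $t^2$ removes the negative atom. Thus $|\Delta|=|\lambda-\lambda_*|^2|R|/|\lambda|\gtrsim\gamma^3/\Lambda^2$.

In all cases we have obtained $|\Delta|\gtrsim\gamma^j\Lambda^{1-j}$, with $j$ as in (b).

\medskip
\textbf{Necessity of (S).} Suppose that $\Delta(0)<0$ and that $\Delta$ has no zero with $\Im\lambda>0$. Then $\Phi=\Delta(0)/K$ maps the upper half-plane into itself. It has no fixed point, because $\Phi(\lambda)=\lambda$ means $\Delta(\lambda)=0$.

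By the Denjoy--Wolff and Julia--Carath\'eodory theorems \cite[Ch.~4, 5]{Sh}, there are two possibilities. Either $\Im\Phi\ge\Im\lambda$ everywhere, or there is $\lambda_*\in\R$ such that $(\Phi(\lambda)-\lambda_*)/(\lambda-\lambda_*)$ has a nontangential limit in $(0,1]$ at $\lambda_*$. The first is impossible, since $K(iy)\to i(\rho c_f+\eps|\Hc|^2)$ as $y\to\infty$. In the second case $\lambda_*\ne0$, since $K$ is holomorphic at $0$.

It follows that $\Im K(\lambda_*+iy)=O(y)$. By Lemma~\ref{LHer}, the same holds for $K_+$ and $K_-$ separately. Now consider a real point $\lambda_*\ne0$ where $\omega_+^2$ is not finite and positive. By \eqref{Psq}, or its analogue for $w=0$, the rational function $P^2$ is either negative there, or has a simple zero or a simple pole. Each case contradicts $\Im K_+=O(y)$. By \eqref{Qsq} and $|\Hc|>|\Ec|$, the same applies to $N^2$ at real points where $\omega_-^2\le0$.

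So $\omega_\pm^2$ are finite and positive at $\lambda_*$, and $\Delta$ is holomorphic there. From $\Phi=\lambda\Delta(0)/(\Delta(0)-\Delta)$ we get
\[
\Delta(\lambda_*)=0,\qquad 1+\frac{\lambda_*\Delta'(\lambda_*)}{\Delta(0)}=\Phi'(\lambda_*)\le1 .
\]
This is (S). By homogeneity, one zero with $\Im\lambda>0$ gives modes with arbitrarily large growth rates. Part (a) is proved.

\medskip
\textbf{Proof of (b).} At each frequency $|\varphi|\lesssim\gamma^{-j}\Lambda^{j-1}|g|$. Lemma~\ref{Lid} gives $2\gamma\En\le\Lambda|g||\varphi|$. Since $\dv\sD=0$, we have $|\sD^1(0)|^2\le|\eta|\|\sD\|^2$, and hence $\|W\|^2\lesssim\En+|\eta||\varphi|^2$. Therefore
\[
\gamma\|W\|^2+\Lambda^2|\varphi|^2\lesssim(\Lambda/\gamma)^{2j}|g|^2 ,
\]
and we conclude by Plancherel's theorem.

\medskip
\textbf{Proof of (c).} Let $|\eta|=1$. As $\eps\to0$, $N$ tends to $N_0=(\Hc\cdot\eta)^2-\Ec_n^2$, uniformly in $\eta$ and locally uniformly in $\lambda$. The minimum of $(H\cdot\eta)^2+(\Hc\cdot\eta)^2$ is $E_*^2$, which gives the first claim. If $\Ec_n^2>E_*^2$, choose a minimizing $\eta$. The real function $P(iy)+N_0$ is negative for small $y$ and positive for large $y$. So it has a zero, and by Hurwitz's theorem $\Delta$ has a nearby zero for small $\eps$. \qed

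\section{The two-dimensional estimate}\label{twoD}

We prove Theorem~\ref{T3} at each frequency $(\tau,\eta)$, with $\tau=\gamma+i\delta$. Put $\mu=\tau+i\dot v\eta=-i\lambda$ and $\omega=\sqrt{\eps^2\tau^2+\eta^2}$. Then $\Delta=P+\dot\Hc^2\omega$. At $\tau=0$,
\[
P=\frac{(\dot H^2-\dot\rho\dot v^2)\eta^2}{\omega_+},\qquad
\frac{\omega_+^2}{\eta^2}=\frac{(\dot\rho\dot v^2-\dot H^2)(1-\dot\alpha\dot\rho\dot v^2)}{\dot\rho\dot v^2(1+\dot\alpha\dot H^2)-\dot H^2}.
\]
So resonance means exactly that $\Delta$ vanishes at $\tau=0$.

Subtracting $e^{-\Lambda x_1}$ times a suitable vector of size $|g|$, we reduce to $g=0$. This replaces $\|f\|$ by $\|f\|+C\Lambda^{1/2}|g|$. It thus suffices to prove, for $g=0$, that
\begin{equation}\label{goal}
\gamma\|\Vc\|^2+|\Vc^\nc(0)|^2+\Lambda^2|\varphi|^2\lesssim\Lambda\|f\|^2/\gamma^2 .
\end{equation}

Let $\Uc$ be the decaying plasma mode with $v_1(0)=\mu$, so that $q(0)=P$. The plasma energy identity gives $\gamma\|\Uc\|^2\approx\Re(P\bar\mu)$. A direct computation, using $\eps|\dot v|<1$, gives
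\[
\Re(\omega\bar\mu)=\frac{\gamma\,(\eps^2|\tau|^2+2\eps^2\dot v\delta\eta+\eta^2+|\omega|^2)}{2\Re\omega}\gtrsim\frac{\gamma\Lambda^2}{\Re\omega}.
\]
Consequently
\begin{equation}\label{low}
|\Delta||\mu|\ge\Re(\Delta\bar\mu)\gtrsim\gamma\bigl(\|\Uc\|^2+\Lambda^2/\Re\omega\bigr)\gtrsim\gamma\Lambda .
\end{equation}

Let $\Uc^\sharp$ be $\Uc$ with the signs of $v_1$ and $H_1$ reversed. It solves the transposed plasma system. Likewise $(-i\eta,-\omega,\eps\tau)e^{-\omega x_1}$ solves the transposed vacuum system. Pairing \eqref{2d} with these solutions, without complex conjugation, we get
\begin{equation}\label{pair}
\mu\bigl(q(0)-P\varphi\bigr)=\int_0^\infty(f_1,\dots,f_5)\cdot\Uc^\sharp,\qquad
|\Hc_2(0)+\dot\Hc\omega\varphi|\lesssim\frac{\Lambda\|f\|}{|\tau|\sqrt{\Re\omega}} .
\end{equation}
Since $q(0)=\dot\Hc\Hc_2(0)$, it follows that
\[
|\varphi|\lesssim\|f\|\Bigl(\frac{\|\Uc\|}{|\Delta||\mu|}+\frac{\Lambda}{|\Delta||\tau|\sqrt{\Re\omega}}\Bigr).
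\]
By \eqref{low}, the first term in the bracket is $\lesssim(\gamma|\Delta||\mu|)^{-1/2}\lesssim\gamma^{-1}\Lambda^{-1/2}$. The second obeys the same bound when $|\tau|\ge c_1|\eta|$, because then $|\mu|\lesssim|\tau|$. For $|\tau|<c_1|\eta|$ with $c_1$ small, we have $\Re\omega\approx\Lambda$, and non-resonance gives $|\Delta|\gtrsim\Lambda$. So the bound holds again. Hence $\Lambda|\varphi|\lesssim\Lambda^{1/2}\|f\|/\gamma$.

The right-hand side of the inequality in \eqref{pair} is also $\lesssim\Lambda^{1/2}\|f\|/\gamma$. Here we use $\Re\omega\ge\eps\gamma$ in the first region and $\Re\omega\approx\Lambda$ in the second. This bounds $\Hc_2(0)$, and the boundary conditions bound the rest of $\Vc^\nc(0)$. The energy inequality $\gamma\|\Vc\|^2\lesssim|\Vc^\nc(0)|^2+\|f\|^2/\gamma$ completes the proof of \eqref{goal}.

For the negative statements, note that an estimate for all data implies the same estimate at each frequency. If $f=0$ and $g_2=0$, then
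\[
\Delta\varphi=\frac{Pg_1}\mu+\frac{\dot\Hc\omega g_3}{\eps\tau}.
\]
At resonance take $\tau=1$, $g_1=0$ and $\eta\to\infty$. Then $\Delta=O(1)$ and $|\varphi|\gtrsim|\eta||g_3|$, which contradicts \eqref{2dest}.

If $\dot H\ne0$, take $\mu=1$ and $\eta\to\infty$. Then $P\approx\Delta\approx\|\Uc\|^2\approx|\eta|$. The source $g_1$ gives $|\varphi|\approx|g_1|$. The plasma source $f=\overline{\Uc^\sharp}$ gives $\Lambda|\varphi|\approx\Lambda^{1/2}\|f\|$. So both exponents are optimal. \qed

\section{Energy estimate}\label{est}

From now on the plasma may be relativistic, and the hypotheses of Theorem~\ref{T2} hold.

\medskip
\textbf{Basic states.} Let $F_0$ be the spatial part of $F(0)$, regarded as independent of $t$. By Borel's lemma there are $\bar X$ and $\bar F=F_0+d\bar A$ with the Taylor series determined by the data. Here $\bar A=\bar A_j\,dy_j$ is chosen so that $\p_t\bar A_j$ has the Taylor series of $F_{0j}$. By admissibility we can take $\bar A_2=\bar A_3=0$ on $\Gamma$.

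Let $u=(\xi,A)$, with $A=A_j\,dy_j$, be an $H^\infty$ function on $t\le T$ that vanishes for $t<0$. Put
\[
X=\bar X+\xi\ \text{ in }\Omega^+,\qquad F=\bar F+d\bigl(A-\chi(y_1)(A_2dy_2+A_3dy_3)|_\Gamma\bigr).
\]
Then \eqref{constr} holds for every $u$. The residual $\Pc(u)=(\Pc_1,\Pc_2,\Pc_3)$, extended by zero to $t<0$, belongs to $H^\infty$.

Let $\sigma=1-e^{-y_1}$ and $Z=(\p_t,\sigma\p_1,\p_2,\p_3)$. Note that $\p_h$ is a combination of the $Z_j$ with smooth bounded coefficients. We give $Z^\alpha\p_1^l$ the \emph{weight} $|\alpha|+2l$. For $s\in\mathbb N$, the norm $\|\cdot\|_s$ on $(-\infty,T)\times\Omega^+$ is the sum of the $L^2$ norms of the derivatives of weight at most $2s$. On $\Omega^-$ and $\Gamma$ the weight is the usual order, and $\|\cdot\|_s$ is the $H^{2s}$ norm. Derivatives in $(t,y_2,y_3)$ are called tangential.

\begin{Lem}\label{Lsm}
There are operators $\mathcal S_\Theta$, $\Theta\ge1$, which preserve vanishing for $t<0$ and satisfy, for all $s,l\in\mathbb N$ and uniformly in $T$,
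\[
\|\mathcal S_\Theta u\|_{s+l}\lesssim\Theta^l\|u\|_s,\qquad\|u-\mathcal S_\Theta u\|_s\lesssim\Theta^{-l}\|u\|_{s+l}.
\]
\end{Lem}

The proof is in Appendix~\ref{app}. Optimizing in $\Theta$ gives the usual interpolation inequalities between the norms $\|\cdot\|_s$. Sobolev and trace inequalities hold with a fixed loss in $s$, uniformly in $T$.

Below, $\ell_0\le\ell$ are sufficiently large absolute integers. We assume $\|u\|_\ell\le\delta_0$ and $T\le T_0$, with $\delta_0$ and $T_0$ small. All constants are independent of $u$ and $T$. By the chain rule and interpolation, derivatives of weight at most $2j+4$ of the coefficients are bounded in $L^\infty$ by $C_j\kappa_j$, where $\kappa_j=1+\|u\|_{j+\ell_0}$. Unlabelled norms are $L^2$ norms at a fixed time.

\subsection{Coercivity}

\begin{Prop}\label{Pgar}
If \eqref{div} holds and $\zeta^1|_\Gamma=\varphi$, then
\[
\|W\|^2+\|\varphi\|^2_{H^{1/2}}\lesssim\En+\|\zeta\|^2+\|\varphi\|^2 .
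\]
\end{Prop}

\begin{proof}
Put $\mathcal Q=\frac12\int\sK\bb\cdot\bb+\En^-$. Freeze the coefficients at $t=0$ and at a point $y'\in\Gamma$. The linear maps $\nabla X$ on the two sides agree on $\Gamma$, and they transform the frozen problem into a planar one.

For $\eta\ne0$, choose the potentials that give equality in Lemma~\ref{Ldual} for the planar problem. In the vacuum these come from the static mode, and contribute $N(0)/2$ by Lemma~\ref{LHer}. In the plasma, $u_0$ is the decaying solution of $\dv(G^{-1}\nabla u_0)=0$ with conormal derivative $i(H\cdot\eta)\varphi$. It contributes one half of
\[
(H\cdot\eta)^2\bigl((G^{-1})_{11}\,G^{-1}\eta\cdot\eta-(G^{-1}\eta)_1^2\bigr)^{-1/2}.
\]
For $G=I$ this is $P(0)$. In the relativistic case $G^{-1}=\Upsilon^2(I-\eps^2v\otimes v)$, and it equals $L\Upsilon^{-2}(H\cdot\eta)^2/\omega_-(0,\eta)$. So the total is positive, by (E) or \eqref{Erel}.

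In the original coordinates these potentials have the form $a_i(y',\eta)e^{-b_i(y',\eta)|y_1|}\varphi$. The symbols $a_i$ and $b_i$ are smooth and homogeneous of degrees $0$ and $1$, with $\Re b_i>0$ and $a_1=-k_0$. Set $a_0=a_2=0$ and $b_1=1$ at $\eta=0$. We obtain Poisson operators $H^{1/2}(\Gamma)\to H^1(\Omega^\pm)$, and hence potentials $u_i$ for every $\varphi$, with $u_1|_\Gamma=-k_0\varphi$.

Insert them in Lemma~\ref{Ldual}, with the variable coefficients at $t=0$. By the composition rules for Poisson operators \cite{BdM}, the sum of the right-hand sides is the quadratic form of a classical pseudodifferential operator of order one on $\Gamma$. Its principal symbol is the frozen value computed above, which is positive. G\aa rding's inequality gives
\begin{equation}\label{gar}
\mathcal Q\ge c_2\|\varphi\|^2_{H^{1/2}}-C\|\varphi\|^2 .
\end{equation}

For a basic state at time $t$, use the same operators, with the current $k_0$ as the factor in $u_1$. The coefficients change by $o(1)$ in $W^{1,\infty}$ as $\delta_0,T_0\to0$. So the lower bound changes by $o(1)\|\varphi\|_{H^{1/2}}^2$, and \eqref{gar} persists.

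Since $\|\sD^1\|_{H^{-1/2}(\Gamma)}\lesssim\|\sD\|$, we also have $\mathcal Q\ge c_3(\|\bb\|^2+\|V\|^2)-C\|\varphi\|_{H^{1/2}}^2$. Add a small multiple of this to \eqref{gar}. Then use \eqref{Aplus} and $z'-hz_0=\bb+O(\zeta)$.
\end{proof}

\subsection{The basic estimate}

We need an extension of $\varphi$ whose time derivative is controlled by the energy. Let $\phi\in H^1(\Omega^+)$ solve
\[
\int(\nabla\phi\cdot\nabla\phi'+\phi\phi')=\int\zeta\cdot\nabla\phi'\qquad\text{for all }\phi'\in H^1(\Omega^+).
\]
Put $\theta(y)=(\p_1\phi)(-y_1,y')$ on $\Omega^-$. The function $\phi$ solves the Neumann problem $\phi-\nabla^2\phi=-\dv\zeta$, $\p_1\phi|_\Gamma=\varphi$. Hence
\begin{equation}\label{theta}
\theta|_\Gamma=\varphi,\qquad\|\theta\|\le\|\zeta\|,\qquad\|\theta\|_{H^1}\lesssim\|\dv\zeta\|+\|\varphi\|_{H^{1/2}}.
\end{equation}
The map $\zeta\mapsto\theta$ commutes with tangential derivatives; in particular $\|\theta_t\|\le\|\zeta_t\|$. We write $\p\theta$ for the space-time gradient.

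\begin{Prop}\label{Pbasic}
Consider a smooth solution of \eqref{L1}--\eqref{L3} vanishing in the past. Let $g$ be a function on $\Omega^-$, vanishing in the past, such that
\begin{equation}\label{weak}
\int_0^t\!\!\int_\Gamma(\pi-k\cdot\sG-g)\varphi_t\le0\qquad\text{for all }t .
\end{equation}
Then
\[
\|(W,\zeta,\theta,\p\theta)(t)\|^2\lesssim\int_0^t\|(f,r,r_t,g,g_t,\p_1g)\|^2 .
\]
\end{Prop}

\begin{proof}
Add the identities of Lemma~\ref{Lid}, integrate in time and use \eqref{weak}. Two boundary terms remain. The first is
\[
\int_\Gamma g\varphi_t=\frac d{dt}\int_{\Omega^-}g\,\p_1\theta+\int_{\Omega^-}(\p_1g\,\theta_t-g_t\,\p_1\theta).
\]
For the second put $w_0=\theta\,\p_tk_0$ and $\mathbf w=\theta\,(0,\p_tk_2,\p_tk_3)$. From $\sD_t=\rot\sH$ and $\dv\sD=0$ we get
\[
\int_\Gamma\varphi k_t\cdot\sG=\int_{\Omega^-}\bigl(\sH\cdot\rot\mathbf w+\sD\cdot(\mathbf w_t-\nabla w_0)\bigr)-\frac d{dt}\int_{\Omega^-}\sD\cdot\mathbf w .
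\]
Let $e(t)$ be the left-hand side of the claim, and $I(t)$ the right-hand side plus $\int_0^te$. We obtain
\[
\En(t)\lesssim e(t)^{1/2}\|(r,\theta,g)(t)\|+I(t).
\]
Integration in time gives $\|(r,\zeta,\theta,g)(t)\|^2\lesssim I(t)$. Moreover $\|\varphi\|^2\lesssim\|\theta\|\|\theta\|_{H^1}$ and $\|\zeta_t\|\lesssim\|U\|+\|r\|$. Proposition~\ref{Pgar} and \eqref{theta} now yield $e\lesssim I$, and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Tame estimate and solvability}

\begin{Prop}\label{Ptame}
For $\mathbf f\in H^\infty$ vanishing in the past, the effective problem has a unique $H^\infty$ solution vanishing in the past. It satisfies
\begin{equation}\label{tame}
\|(\zeta,W)\|_s\le C_s\bigl(\|\mathbf f\|_{s+\ell}+\|u\|_{s+\ell}\|\mathbf f\|_\ell\bigr).
\end{equation}
\end{Prop}

\begin{proof}
Put $\Yc=(\zeta_t,-\pi,\sT,\zeta)$. By \eqref{L1} and \eqref{eff},
\begin{equation}\label{sym}
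(\sA^+)^{-1}\p_t(\zeta_t,-\pi,\sT)=(-\nabla\pi+\p_h\sT,\ \dv\zeta_t,\ \p_h\zeta_t)+O(\Yc,f_1).
\end{equation}
Together with the trivial equation for $\zeta$, this is a symmetric hyperbolic system for $\Yc$. Split $\Yc$ into $\Yc^\nc=(\pi,\zeta^1_t)$ and the remaining part $\Yc^{\rm c}$. Apart from $\p_h$, normal derivatives occur only as $\p_1\Yc^\nc$, with constant coefficients. Two rows of \eqref{sym} read
\begin{equation}\label{ncrows}
\p_1\Yc^\nc=O(Z\Yc,\Yc,f_1).
\end{equation}
The other rows form a symmetric hyperbolic system for $\Yc^{\rm c}$. It contains only the fields $Z$, and its source is $O(Z\Yc^\nc,\Yc,f_1)$.

Let $\Nn_s(t)$ be the sum of the $L^2$ norms at time $t$ of the following quantities: the derivatives of weight at most $2s$ of $\Yc$ and $V$, and the tangential derivatives of order at most $2s$ of $(\theta,\p\theta)$. Put
\[
\varrho_s=\|\mathbf f\|_{s+\ell_0}+\sum_{j=1}^s\kappa_j\Bigl(\sup_{t\le T}\Nn_{s-j}+\|\mathbf f\|_{s-j+\ell_0}\Bigr).
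\]
By the Leibniz rule, every remainder below is a sum of data terms and of products of two factors. One is a derivative of weight $i$ of a coefficient. The other is one of the above quantities, of weight $i'\le2s$, and $i+i'\le2s+2$. Such a product has norm $\lesssim\Nn_s+\varrho_s$. If $i'\le2s-1$, integration in time improves this to $\int_0^t\Nn_s+\varrho_s$. We claim that
\begin{equation}\label{claim}
\Nn_s(t)^2\lesssim\int_0^t\Nn_s^2+\varrho_s^2 .
\end{equation}

\emph{Step 1: tangential derivatives.} Extend the function $g$ of \eqref{eff} to $\Omega^-$ as $\chi f_3-\beta\theta-k_0\mathsf j^1$. Let $\p^\alpha$ be tangential, with $|\alpha|\le2s$. Apply $\p^\alpha$ to $\zeta,m,\pi,\sT,\sD,\sH$. As the new $z$, take $(\dv\p^\alpha\zeta,\p_h\p^\alpha\zeta)$. As the new $(\sE,\sB)$, take the components of $\p^\alpha\tilde F+da$, where $a=[\p^\alpha,k]\theta$. These functions solve \eqref{L1}--\eqref{L4}, with front $\p^\alpha\varphi$ and sources
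\begin{gather*}
f^\alpha=\p^\alpha f+[\p^\alpha,\p_h]\sT,\qquad g^\alpha=\p^\alpha g+[\p^\alpha,k]\cdot\sG,\\
r^\alpha=\p^\alpha r+[\p^\alpha,\sA^\pm]W+O\bigl([\p^\alpha,\p_h]\zeta,\,da\bigr).
\end{gather*}
Each commutator $[\p^\alpha,\sA^\pm]$, $[\p^\alpha,k]$ leaves at most $2s-1$ derivatives on the unknown. The operator $[\p^\alpha,\p_h]$ has weight at most $2s$ and commutes with $\p_t$, and $\zeta_t$ is a component of $\Yc$. Therefore $f^\alpha$, $r^\alpha$, $r^\alpha_t$, $g^\alpha$ and $\p g^\alpha$ all have norm $\lesssim\Nn_s+\varrho_s$. Proposition~\ref{Pbasic} gives \eqref{claim} for the tangential derivatives of $\Yc$, $V$, $\theta$ and $\p\theta$.

\emph{Step 2: the vacuum.} By \eqref{L2} and \eqref{div}, the normal derivatives of $\sD^1$, $\sB^1$, $\sE_2$, $\sE_3$, $\sH_2$, $\sH_3$ are combinations of tangential derivatives. These six quantities and $r^-$ determine $V$, because the principal submatrices of $\sA^-$ are invertible. Induction on the number of normal derivatives gives \eqref{claim} for $V$. The remainders have order at most $2s-1$.

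\emph{Step 3: the plasma.} Let $\mathcal D=Z^\alpha\p_1^l$. If $l\ge1$ and $\mathcal D$ has weight $i\le2s+1$, then \eqref{ncrows} expresses $\mathcal D\Yc^\nc$ through terms of weight at most $i-1$. For $i\le2s$ this proves \eqref{claim} for $\mathcal D\Yc^\nc$.

Now let $\mathcal D$ have weight at most $2s$. If $l\ge1$, apply $\mathcal D$ to the system for $\Yc^{\rm c}$. The source $\mathcal DZ\Yc^\nc$ has norm $\lesssim\Nn_s+\varrho_s$ by the previous observation. The $L^2$ estimate has no boundary term, since the fields $Z$ are tangent to $\Gamma$.

If $l=0$ and $\alpha_1\ge1$, apply $\mathcal D$ to the whole system. The commutator $[\mathcal D,\p_1]\Yc^\nc$ is again controlled by the previous observation. The boundary term vanishes, because $\mathcal D\Yc=0$ on $\Gamma$. This proves \eqref{claim}.

Gronwall's lemma gives $\sup\Nn_s\lesssim\varrho_s$. Now \eqref{tame} follows by induction on $s$, using the interpolation inequality
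\[
\|u\|_{\ell+j}\|u'\|_{\ell+s-j}\lesssim\|u\|_\ell\|u'\|_{\ell+s}+\|u\|_{\ell+s}\|u'\|_\ell
\]
with $u'=\mathbf f$ and $u'=u$. Uniqueness follows as well.

\emph{Step 4: existence.} We use the following result \cite{Ra,Se}, which applies to our domains by localization. Consider a symmetric hyperbolic system with smooth coefficients, bounded with all their derivatives. Suppose that the boundary matrix has constant rank on the boundary and that the boundary conditions are maximally nonnegative. Then $H^\infty$ data vanishing in the past give a unique $H^\infty$ solution vanishing in the past.

For a given smooth $\varphi$, this result solves \eqref{sym} with $\zeta^1_t=\varphi_t$ on $\Gamma$. It also solves \eqref{L2}, as a system for $(\sE,\sH)$, with $\sE_2,\sE_3$ given by \eqref{L3}. Let $\Pi_n$ be the projection of functions on $\mathbb T^2$ onto the frequencies $|\eta|\le n$. We replace \eqref{L4} by
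\begin{equation}\label{reg}
\varphi=\Pi_n\varphi,\qquad n^{-1}\varphi_{tt}+\Pi_n(\pi-k\cdot\sG-g)=0 .
\end{equation}
The second equation has the form $n^{-1}\varphi_{tt}+\mathcal K\varphi=b$. Here $\mathcal K$ is linear and causal, and $b$ is smooth and determined by $\mathbf f$.

Extend the coefficients and data to all times, keeping $\sA^\pm$ positive. We claim that, for $j\in\mathbb N$ and $\gamma$ large depending on $n$ and $j$,
\begin{equation}\label{Kb}
\|\mathcal K\varphi\|_{H^{j-1/2}_\gamma}\le C_{n,j}\,\gamma^{-1}\|\varphi\|_{H^{j+3/2}_\gamma}.
\end{equation}
For $j=0$, lift the boundary data from $H^{1/2}_\gamma$ to $H^1_\gamma$. The $L^2$ estimate for the two separate problems gives $\|(\Yc,V)\|_{L^2_\gamma}\lesssim\gamma^{-1}\|\varphi\|_{H^{3/2}_\gamma}$. By Green's formula and $\dv\sD=0$, the traces of $\pi$ and $\sG$ are bounded in $H^{-1/2}_\gamma$ by $\|(\Yc,V)\|_{L^2_\gamma}$. The case $j\ge1$ follows by differentiating in time, since the coefficients of the spatial derivatives do not depend on $t$.

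On the range of $\Pi_n$, the operator $\p_t^{-2}$ maps $H^{j-1/2}_\gamma$ to $H_\gamma^{j+3/2}$ with norm independent of $\gamma$. By \eqref{Kb}, the Neumann series for $\varphi+n\p_t^{-2}\mathcal K\varphi=n\p_t^{-2}b$ converges in $H_\gamma^{j+3/2}$ for large $\gamma$. Its terms do not depend on $j$ or $\gamma$. So \eqref{reg} has a smooth solution for $t\le T$, vanishing in the past.

For this solution and every tangential $\p^\alpha$,
\[
\int_0^t\!\!\int_\Gamma\p^\alpha(\pi-k\cdot\sG-g)\,\p^\alpha\varphi_t=-\frac1{2n}\|\p^\alpha\varphi_t(t)\|^2\le0 .
\]
Thus \eqref{weak} holds in Step 1, and \eqref{tame} holds uniformly in $n$. A weak limit as $n\to\infty$ solves the effective problem.
\end{proof}

\section{The nonlinear problem}\label{NM}

We prove Theorem~\ref{T2} by Newton's method with smoothing. The inverse of the linearization is exact only up to a quadratic error, as in \cite{Ham}.

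Given the solution of the effective problem, put
\[
\delta X=M\zeta,\qquad\delta F=\tilde F+d(i_YF),\qquad\delta A_j=\int_0^t\delta F_{0j}.
\]
The form $\delta F$ is closed, vanishes in the past and has $\delta F_{\rm tan}=0$. Hence $\delta F=d\,\delta A$, and $\delta A_2=\delta A_3=0$ on $\Gamma$. We set $\mathcal R(u)\mathbf f=(\delta X,\delta A)$.

The terms dropped from \eqref{drop} are bilinear in $\Pc(u)$ and $\delta X$. So, after enlarging $\ell$, Proposition~\ref{Ptame} and the chain rule give
\begin{gather}
\|\mathcal R(u)\mathbf f\|_s\lesssim\|\mathbf f\|_{s+\ell}+\|u\|_{s+\ell}\|\mathbf f\|_\ell,\qquad\|\Pc(u)\|_s\lesssim1+\|u\|_{s+\ell},\label{n1}\\
\|\Pc'(u)\mathcal R(u)\mathbf f-\mathbf f\|_0\lesssim\|\Pc(u)\|_\ell\|\mathcal R(u)\mathbf f\|_\ell,\label{n2}\\
\|\Pc'(u)w\|_0\lesssim\|w\|_\ell,\qquad\|\Pc(u+w)-\Pc(u)-\Pc'(u)w\|_0\lesssim\|w\|_\ell^2 .\label{n3}
\end{gather}

\medskip
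\textbf{Existence.} Let $u_0=0$, $\Theta_{n+1}=\Theta_n^{3/2}$ and
\[
w_n=\mathcal R(u_n)\Pc(u_n),\qquad u_{n+1}=u_n-\mathcal S_{\Theta_n}w_n .
\]
We choose $s_1$ large depending on $\ell$, then $\Theta_0$ large, then $T$ small. We prove by induction that
\[
\|u_n\|_\ell\le\delta_0,\qquad\|\Pc(u_n)\|_0\le\Theta_n^{-10},\qquad1+\|u_n\|_{s_1}\le\Theta_n^{5\ell}.
\]
This holds for $n=0$, since $\|\Pc(0)\|_0\to0$ as $T\to0$.

Assume it up to $n$. For large $s_1$, interpolation gives $\|\Pc(u_n)\|_{2\ell}\lesssim\Theta_n^{-9}$ and $\|u_n\|_{2\ell}\lesssim\Theta_n$. By \eqref{n1},
\begin{equation}\label{wn}
\|w_n\|_\ell\lesssim\Theta_n^{-8},\qquad\|w_n\|_{s-2\ell}\le C_s(1+\|u_n\|_s)\quad(s\ge2\ell).
\end{equation}
Hence $\|u_{n+1}\|_\ell\lesssim\sum_i\Theta_i^{-8}$, which is small. By Lemma~\ref{Lsm},
\begin{equation}\label{grow}
1+\|u_{n+1}\|_s\le C_s\Theta_n^{2\ell}(1+\|u_n\|_s).
\end{equation}
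For $s=s_1$ the right-hand side is at most $C\Theta_n^{7\ell}\le\Theta_{n+1}^{5\ell}$. Finally, \eqref{n2} and \eqref{n3} give
\begin{align*}
\|\Pc(u_{n+1})\|_0&\lesssim\|\Pc(u_n)\|_\ell\|w_n\|_\ell+\|w_n-\mathcal S_{\Theta_n}w_n\|_\ell+\|w_n\|_\ell^2\\
&\lesssim\Theta_n^{-16}+\Theta_n^{8\ell-s_1}.
\end{align*}
This is at most $\Theta_n^{-15}=\Theta_{n+1}^{-10}$, and the induction is complete.

For every $s$, \eqref{grow} implies $1+\|u_n\|_s\le C_s'\Theta_n^{5\ell}$. Interpolating between the two bounds in \eqref{wn}, we see that $\sum_n\|w_n\|_s<\infty$ for every $s$. So $u_n$ converges in $H^\infty$ to a solution of $\Pc(u)=0$.

For small $T$, the maps $X(t)$ are diffeomorphisms onto the two sides of a graph, and the hypotheses on the interface persist. Returning to Eulerian variables gives the required solution.

\medskip
\textbf{Uniqueness.} Two solutions with the same data have the same Taylor series at $t=0$. Take the first as $(\bar X,\bar F)$. The second then corresponds to some $u$ vanishing in the past, with $A_2=A_3=0$ on $\Gamma$, and $\Pc(0)=\Pc(u)=0$.

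At an exact solution the dropped terms in \eqref{drop} vanish. By the uniqueness in Proposition~\ref{Ptame}, $u=\mathcal R(0)\Pc'(0)u$. Taylor's formula and interpolation then give
\[
\|u\|_\ell\lesssim\|\Pc(u)-\Pc(0)-\Pc'(0)u\|_{2\ell}\lesssim\|u\|_\ell\|u\|_{3\ell}.
\]
The constants do not depend on $T$, and $\|u\|_{3\ell}\to0$ as $T\to0$. So $u=0$ for small times. The same argument applies from any later time at which the two solutions agree. Therefore they coincide on $[0,T]$. \qed

\appendix
\section{Proof of Lemma \ref{Lsm}}\label{app}

Operators of this kind go back to \cite{Al}. We give a construction that is causal, and hence uniform in $T$. We treat $\Omega^+$; on $\Omega^-$ and $\Gamma$ one uses only translations.

Let $Y$ be one of the fields $-\p_t$, $\p_2$, $\p_3$, $Z_1=\sigma\p_1$, $\p_1$, and let $w\in\{1,2\}$ be its weight. Composition with the flow of $Y$, denoted by $e^{aY}$, is bounded in every norm $\|\cdot\|_s$, uniformly for $0\le a\le1$. For $Y=\p_1$ this holds because $\sigma$ is increasing, and $\|\cdot\|_s$ is equivalent to the norm built on the operators $\sigma^{\alpha_1}\p_1^{\alpha_1+l}\p_t^{\alpha_0}\p_2^{\alpha_2}\p_3^{\alpha_3}$. For $Y=Z_1$ it follows from $[\p_1,Z_1]=\p_1-Z_1$, which gives
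\begin{equation}\label{comm}
\p_1e^{aZ_1}=e^{aZ_1}\bigl(e^a\p_1+(1-e^a)Z_1\bigr).
\end{equation}

Take a Schwartz function $\psi$ supported in $[0,\infty)$, with integral one and all higher moments zero. One is obtained by a multiplicative mollification of the function in \cite[Ch.~VI, \S3.2]{St}. Let $\chi_1\in C_0^\infty(-1,1)$ equal one near $0$. Put $b=\Theta^{-w/2}$ and
\[
M_Y=\int_0^1\chi_1(a)\,b^{-1}\psi(a/b)\,e^{aY}\,da,\qquad\mathcal S_\Theta=M_{Z_1}M_{\p_1}M_{-\p_t}M_{\p_2}M_{\p_3}.
\]
These operators are uniformly bounded and preserve vanishing in the past.

The moments of the kernel agree with those of the Dirac mass up to $O(b^\infty)$. Taylor's formula of order $2l/w$ in $a$ therefore gives $\|u-M_Yu\|_s\lesssim\Theta^{-l}\|u\|_{s+l}$. This proves the second inequality of the lemma.

Integrating by parts in $a$, each factor $Y$ applied to $M_Y$ costs $\Theta^{w/2}$. By \eqref{comm}, moving $\p_1$ across $M_{Z_1}$ multiplies the kernel by a smooth function, and may replace $\p_1$ by $Z_1$, which has lower weight. Thus $\|\mathcal D\mathcal S_\Theta u\|_s\lesssim\Theta^l\|u\|_s$ for every $\mathcal D$ of weight at most $2l$. Up to terms of lower weight, a derivative of weight at most $2s+2l$ is a product of two derivatives, of weights at most $2s$ and $2l$. This proves the first inequality. \qed

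\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial Differential Equations} \textbf{14} (1989), 173--230.

\bibitem{BFKK} I. B. Bernstein, E. A. Frieman, M. D. Kruskal, R. M. Kulsrud, An energy principle for hydromagnetic stability problems, \emph{Proc. Roy. Soc. London Ser. A} \textbf{244} (1958), 17--40.

\bibitem{BdM} L. Boutet de Monvel, Boundary problems for pseudo-differential operators, \emph{Acta Math.} \textbf{126} (1971), 11--51.

\bibitem{CDS14} D. Catania, M. D'Abbicco, P. Secchi, Stability of the linearized MHD-Maxwell free interface problem, \emph{Commun. Pure Appl. Anal.} \textbf{13} (2014), 2407--2443.

\bibitem{CDS16} D. Catania, M. D'Abbicco, P. Secchi, Weak stability of the plasma-vacuum interface problem, \emph{J. Differential Equations} \textbf{261} (2016); arXiv:1604.03759.

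\bibitem{FR} E. Frieman, M. Rotenberg, On hydromagnetic stability of stationary equilibria, \emph{Rev. Modern Phys.} \textbf{32} (1960), 898--902.

\bibitem{Ham} R. S. Hamilton, The inverse function theorem of Nash and Moser, \emph{Bull. Amer. Math. Soc.} \textbf{7} (1982), 65--222.

\bibitem{MT} N. Mandrik, Y. Trakhinin, Influence of vacuum electric field on the stability of a plasma-vacuum interface, \emph{Commun. Math. Sci.} \textbf{12} (2014), 1065--1100.

\bibitem{MSTT} A. Morando, P. Secchi, Y. Trakhinin, P. Trebeschi, Stability of an incompressible plasma-vacuum interface with displacement current in vacuum, \emph{Math. Methods Appl. Sci.} \textbf{43} (2020), 7465--7483.

\bibitem{New} W. A. Newcomb, Lagrangian and Hamiltonian methods in magnetohydrodynamics, \emph{Nuclear Fusion}, Suppl., Part 2 (1962), 451--463.

\bibitem{Ra} J. Rauch, Symmetric positive systems with boundary characteristic of constant multiplicity, \emph{Trans. Amer. Math. Soc.} \textbf{291} (1985), 167--187.

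\bibitem{Se} P. Secchi, Well-posedness of characteristic symmetric hyperbolic systems, \emph{Arch. Rational Mech. Anal.} \textbf{134} (1996), 155--197.

\bibitem{ST} P. Secchi, Y. Trakhinin, Well-posedness of the plasma-vacuum interface problem, \emph{Nonlinearity} \textbf{27} (2014), 105--169.

\bibitem{STW} P. Secchi, Y. Trakhinin, T. Wang, Stability and existence of relativistic plasma--vacuum interfaces, arXiv:2604.26864 (2026).

\bibitem{Sh} J. H. Shapiro, \emph{Composition Operators and Classical Function Theory}, Springer, New York, 1993.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{T12} Y. Trakhinin, Stability of relativistic plasma-vacuum interfaces, \emph{J. Hyperbolic Differ. Equ.} \textbf{9} (2012), 469--509.

\bibitem{T20} Y. Trakhinin, On violent instability of a plasma-vacuum interface for an incompressible plasma flow and a nonzero displacement current in vacuum, \emph{Commun. Math. Sci.} \textbf{18} (2020); arXiv:1812.08675.

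\bibitem{T24} Y. Trakhinin, On well-posedness of the two-dimensional MHD--Maxwell free interface problem, \emph{Lobachevskii J. Math.} \textbf{45} (2024), 1511--1523.

\end{thebibliography}
\end{document}
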